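\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm,a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fF}{\mathfrak F}
\newcommand{\sL}{\mathsf L}
\newcommand{\sd}{\mathsf d}
\newcommand{\cat}{\mathsf c}
\newcommand{\bb}{\mathbf b}
\newcommand{\wt}{\widetilde}
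\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Sets of lengths in noncommutative Noetherian domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an element of a left and right Noetherian domain can have factorizations into atoms of unbounded length. This answers a question of Bell, Brown, Nazemian, and Smertnig. More precisely, over any field we construct a simple Noetherian domain in which \emph{every} non-empty set of integers greater than one, finite or infinite, is a set of lengths. The domain has Krull dimension two and global dimension two, and neither value can be lowered. It is obtained inside a free field, by deforming actions on representations of hereditary algebras. We also prove that every finite poset with a least and a greatest element is the poset of divisors of an element of the first Weyl algebra in characteristic zero. This determines the systems of sets of lengths of all Weyl algebras in characteristic zero and answers a question of Smertnig.
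\end{abstract}

\maketitle

\section{Introduction}

In a Noetherian domain, every nonzero non-unit $a$ is a product of atoms. The numbers of atoms in such products form the set of lengths $\sL(a)$. If the domain is commutative, then $\sL(a)$ is always finite, that is, the domain has \emph{bounded factorizations} \cite[Proposition 2.2]{AAZ}. Much of the commutative theory of non-unique factorizations starts from this fact and goes on to describe the finite sets that occur (see \cite{GHK}). For rings of algebraic integers they are highly structured. At the other extreme, every non-empty finite subset of $\bN_{\ge 2}$ occurs in Krull monoids with infinite class group and prime divisors in all classes, by a theorem of Kainrath \cite{Kainrath}, and in the ring of integer-valued polynomials, by a theorem of Frisch \cite{Frisch}.

Baeth and Smertnig \cite{BS} laid out a framework for carrying this theory over to noncommutative rings. Transfer homomorphisms have since given a good picture of the arithmetic of large classes of maximal orders and of bounded hereditary Noetherian prime rings \cite{Sm13,BS,Sm19}. It has remained unknown, however, whether the initial fact survives: does every Noetherian domain have bounded factorizations? Bell, Brown, Nazemian, and Smertnig \cite{BBNS} devoted a paper to this question. They obtained a positive answer for many Noetherian prime rings, among them those of Krull dimension one, PI rings, bounded Krull orders, Auslander--Gorenstein rings, and prime quotients of algebras with an Auslander dualizing complex. Smertnig's recent survey \cite[Section 5]{Sm26} closes with this problem and with a second one, which concerns the first Weyl algebra. There sets of lengths are finite, the identity $\partial^2x=(x\partial+2)\partial$ exhibits the set of lengths $\{2,3\}$, and the known transfer results do not apply. Smertnig asks whether every non-empty finite subset of $\bN_{\ge2}$ occurs.

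In this paper we solve both problems. Our main result, Theorem~\ref{thm:main}, provides a simple Noetherian domain $R$ whose system of sets of lengths is
\[
  \cL(R)=\big\{\{0\},\{1\}\big\}\,\cup\,\{\,L : \emptyset\ne L\subset\bN_{\ge2}\,\}.
\]
Thus bounded factorization fails, and in fact the Noetherian condition puts no restriction on a set of lengths other than that it be non-empty. The ring $R$ has Krull dimension two and global dimension two, and the intersection of two principal right ideals of $R$ is principal. A commutative Noetherian domain with the last property would be factorial. For the Weyl algebras, Corollary~\ref{cor:weyl} gives the same description of the system of sets of lengths, with $L$ restricted to finite sets.

Section~\ref{sec:prelim} contains the property of Cohn's free fields on which the construction rests: if a free field acts on a vector space, then its free generators may be perturbed by arbitrary operators of finite rank, at the cost of adjoining one central variable.

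In Section~\ref{sec:systems} we find the desired behavior in a problem of linear algebra. We consider direct systems of vector spaces over a growing chain of fields, that is, representations of a species in the sense of \cite{DR}, and single out a class of \emph{admissible} systems. They will play the role of the modules $R/aR$. In Proposition~\ref{prop:lengths} we find an admissible system of rank two whose maximal filtrations with admissible factors have prescribed lengths. Such a filtration determines a line in a plane, and its length is governed by the field of definition of that line.

In Section~\ref{sec:models} we let a free field act on a large system $V$ with an almost invariant subsystem $\Lambda$, and study the stabilizer of $\Lambda$. Almost invariant subspaces are familiar from Tate's work on residues \cite{Tate}, and the description of right ideals by subspaces follows the example of Cannings and Holland \cite{CH}. Repeated deformation makes the stabilizer so large that its one-sided ideals, on both sides, are controlled by finitely generated systems. This leads to a general realization result, Theorem~\ref{thm:realization}, from which the main theorem is deduced in Section~\ref{sec:noeth}.

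Section~\ref{sec:weyl} treats Weyl algebras and does not depend on Sections~\ref{sec:systems}--\ref{sec:noeth}. We start from a differential operator whose right divisors with rational coefficients form a Boolean lattice. Zeros of Wronskians prevent these divisors from having polynomial coefficients. Conjugating by the square root of a polynomial removes this obstruction for any prescribed family of divisors and keeps it for all others (Theorem~\ref{thm:weyl}).

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
We write $\bN$ for the set of positive integers, $\bN_0=\bN\cup\{0\}$, and $[m,n]=\{i\in\bZ: m\le i\le n\}$. Rings have an identity, and \emph{Noetherian} means left and right Noetherian. The letter $k$ denotes a commutative field, and unadorned tensor products are taken over $k$. Krull dimension is understood in the sense of Gabriel and Rentschler. For this and other standard facts on Noetherian rings we refer to \cite{MR}.

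\subsection*{Basic notions of factorization theory}
Let $R$ be a domain and $R^\bullet=R\setminus\{0\}$. An \emph{atom} is a nonzero non-unit that is not a product of two non-units. For a non-unit $a\in R^\bullet$, the \emph{set of lengths} $\sL(a)$ consists of all $\ell\in\bN$ such that $a$ is a product of $\ell$ atoms. For a unit $a$ we put $\sL(a)=\{0\}$. We set $\cL(R)=\{\sL(a):a\in R^\bullet\}$. If $R$ is Noetherian, then each $\sL(a)$ is $\{0\}$, $\{1\}$, or a non-empty subset of $\bN_{\ge2}$.

Let $[aR,R]$ be the poset of principal right ideals containing $a$. A product $a=u_1\cdots u_\ell$ of atoms yields the maximal chain $aR\subsetneq u_1\cdots u_{\ell-1}R\subsetneq\cdots\subsetneq u_1R\subsetneq R$, and every finite maximal chain arises in this way. Hence
\begin{equation}\label{eq:chains}
  \sL(a)\ \text{ is the set of lengths of the finite maximal chains of }[aR,R].
\end{equation}
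We write $\Delta(L)$ for the set of differences of consecutive elements of $L\subset\bN_0$, and $\Delta(R)$ for the union of the sets $\Delta(\sL(a))$. To every distance $\sd$ between factorizations, \cite{BS} attaches catenary degrees $\cat_\sd(a)$ and $\cat_\sd(R^\bullet)=\sup_a\cat_\sd(a)$. We only need that $\cat_\sd(a)\ge\sup\Delta(\sL(a))$ \cite[Lemma 4.2]{BS}.

\subsection*{Free fields}
Let $X$ be a set, whose elements we call \emph{letters}. By a theorem of Cohn \cite[Section 7.5]{Cohn}, the free algebra $k\langle X\rangle$ embeds in a division ring $D$, the \emph{free field} on $X$, with the following properties. As a division ring, $D$ is generated by $k\langle X\rangle$. Call a square matrix over $k\langle X\rangle$ \emph{full} if it is invertible over $D$. Then every $k$-algebra homomorphism $k\langle X\rangle\to E$ that maps all full matrices to invertible matrices extends uniquely to $D$.

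For $X'\subset X$ let $D(X')$ be the division subalgebra of $D$ generated by $X'$. Every element of $D$ lies in $D(X')$ for some finite $X'$. Let $z$ be a central indeterminate and $\cO=k[z]_{(z)}$.

\begin{lemma}\label{lem:deform}
Let $E$ be a $k$-algebra, and let $\fF$ be an ideal of $E$ each of whose finite subsets generates a finite-dimensional subalgebra. Let $\rho\colon D\to E$ be a $k$-algebra homomorphism, and let $f_x\in\fF$ for $x\in X$.
\begin{enumerate}
\item There is a $k$-algebra homomorphism $\rho'\colon D\to E\otimes k(z)$ with
\[ \rho'(x)=\rho(x)+(1-z)f_x\qquad\text{for all }x\in X. \]
It satisfies $\rho'(d)-\rho(d)\in\fF\otimes k(z)$ for all $d\in D$, and it agrees with $\rho$ on $D(\{x:f_x=0\})$.
\item If $\rho(x)+f_x$ is a unit of $E$, then $\rho'(x)$ is a unit of $E\otimes\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G\in M_m(\fF)[z]$ vanish at $c\in k$. The coefficients of $G$ lie in a finite-dimensional unital subalgebra $B$ of $M_m(E)$. The determinant of left multiplication by $1+G$ on $B\otimes k[z]$ takes the value $1$ at $c$. Hence $1+G$ is invertible in $M_m(E)\otimes k[z]_{(z-c)}$.

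(1) The formula defines $\rho'$ on $k\langle X\rangle$. If $A$ is a full matrix, then $\rho'(A)=\rho(A)(1+G)$ with $G$ as above and $c=1$. Thus $\rho'(A)$ is invertible, and $\rho'$ extends to $D$. The elements on which two homomorphisms from $D$ agree form a division subring. Applying this to $\rho$ and $\rho'$, and to their reductions modulo $\fF\otimes k(z)$, gives the remaining claims.

(2) With $g=\rho(x)+f_x$ we have $\rho'(x)=g(1-zg^{-1}f_x)$, and we take $c=0$.
\end{proof}

The hypothesis on $\fF$ holds for the ideal of operators of finite rank on a vector space. Indeed, if the images of $f_1,\dots,f_s$ lie in a finite-dimensional subspace $Y$, then all non-empty products of the $f_i$ lie in the finite-dimensional space $\sum_i\End(Y)f_i$.

\begin{lemma}\label{lem:index}
For every $x\in X$ there are a left $D$-module $W_x$ and a $k$-subspace $W_x^+\subset W_x$ such that
\begin{enumerate}
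\item $(dW_x^++W_x^+)/W_x^+$ is finite-dimensional for all $d\in D$,
\item $dW_x^+=W_x^+$ for all nonzero $d\in D(X\setminus\{x\})$, and
\item $xW_x^+$ is a subspace of codimension one in $W_x^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho\colon D\to\End_k(D)$ be the regular representation and let $e\in\End_k(D)$ be an idempotent of rank one. Apply Lemma~\ref{lem:deform} with $f_x=-\rho(x)e$ and $f_y=0$ for $y\ne x$. Let $D$ act through $\rho'$ on $W_x=D\otimes k(z)$, and put $W_x^+=D\otimes\cO$. Then (1) and (2) follow from Lemma~\ref{lem:deform}(1), and (3) follows from $\rho'(x)=\rho(x)(1-e+ze)$.
\end{proof}

\section{Systems of vector spaces}\label{sec:systems}

A \emph{ray} over $k$ consists of a chain $K_0\subset K_1\subset K_2\subset\cdots$ of finite field extensions of $k$, in which equalities are allowed, together with an infinite set of indices $v\in\bN_0$, which are called \emph{marked}.

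\begin{center}
\emph{Up to and including Lemma~\ref{lem:extend}, we fix a ray and put $K=\bigcup_v K_v$.}
\end{center}

\begin{definition}
A \emph{system} $Y$ is a sequence of $K_v$-vector spaces $Y_v$, for $v\in\bN_0$, with $K_v$-linear maps $Y_v\to Y_{v+1}$. Its direct limit $Y_\infty$ is a $K$-vector space, whose dimension is the \emph{rank} $\rk Y$. We call $Y$
\begin{enumerate}
\item \emph{finite} if it is generated by finitely many elements of the spaces $Y_v$,
\item \emph{$n$-bounded} if $K_{v+1}\otimes_{K_v}Y_v\to Y_{v+1}$ is bijective for all $v\ge n$,
\item \emph{admissible} if $Y_v\to Y_\infty$ is injective for all marked $v$, and
\item \emph{torsion-free} if $Y_v\to Y_\infty$ is injective for all $v$.
\end{enumerate}
A subsystem $N\subset Y$ is \emph{saturated} if $Y/N$ is admissible. The poset of saturated subsystems is denoted by $\Sat(Y)$.
\end{definition}

A morphism of systems is a compatible sequence of $K_v$-linear maps. Systems form a $k$-linear abelian category, and $Y\mapsto Y_\infty$ is exact. It follows that admissible systems are closed under subsystems, extensions, direct sums, and directed unions.

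The category $\cS_n$ of $n$-bounded systems is closed under kernels, cokernels, and direct sums. Forgetting the components $Y_v$ with $v>n$ identifies $\cS_n$ with the category of left modules over the finite-dimensional algebra
\[
H_n=\begin{pmatrix}K_0&&&0\\K_1&K_1&&\\ \vdots&&\ddots&\\K_n&K_n&\cdots&K_n\end{pmatrix}.
\]
The radical of each column is isomorphic to the next column, or is zero. Hence $H_n$ is hereditary: in $\cS_n$, subobjects of projective objects are projective, and $\Ext^2$ vanishes.

\begin{lemma}\label{lem:finite}
A system $Y$ is finite if and only if all $Y_v$ are finite-dimensional and $Y$ is $n$-bounded for some $n$. In this case every subsystem of $Y$ is finite, and $\End(Y)$ is finite-dimensional over $k$. A finite system of rank zero has finite length.
\end{lemma}

\begin{proof}
If $Y$ is finite, then $K_{v+1}\otimes_{K_v}Y_v\to Y_{v+1}$ is surjective for large $v$. So $\dim_{K_v}Y_v$ is eventually non-increasing, hence eventually constant, and $Y$ is $n$-bounded for some $n$. The converse is clear. If $N\subset Y$, then $K_{v+1}\otimes_{K_v}N_v\to N_{v+1}$ is injective for $v\ge n$. So $\dim_{K_v}N_v$ is non-decreasing for $v\ge n$ and at most $\rk Y$, whence $N$ is finite. An endomorphism of $Y$ is determined by its components of index at most $n$. Finally, $\rk Y=0$ implies $Y_v=0$ for $v\ge n$.
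\end{proof}

In particular, the subsystems of a finite system satisfy the ascending chain condition. This will account for the ascending chain condition on right ideals. For left ideals we need the next two lemmas.

\begin{lemma}\label{lem:sat}
Let $N\subset Y$ be systems. There is a smallest saturated subsystem $N^s\subset Y$ containing $N$, the \emph{saturation} of $N$. It is generated by $N$ and by those elements of the marked components of $Y$ whose image in $Y_\infty$ lies in $N_\infty$. If $Y$ is admissible, $N$ is finite, and both are $n$-bounded, then $N^s$ is finite and $n$-bounded.
\end{lemma}

\begin{proof}
Let $N^s$ be generated as stated. Then $N^s_\infty=N_\infty$, so $N^s$ is saturated. Every saturated subsystem containing $N$ contains the generators of $N^s$. Now assume the additional hypotheses. For $v\ge n$ the map $(Y/N)_v\to(Y/N)_\infty$ is injective, so $N^s_v=N_v$. For marked $v<n$ the space $N^s_v$ embeds in $N^s_n=N_n$. Thus $N^s$ is generated by $N$ and finitely many further elements.
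\end{proof}

\begin{definition}
Let $M$ be a finite system. A \emph{hull} of $M$ is a finite admissible system $Q$ with a morphism $M\to Q$ whose image has saturation $Q$. A \emph{morphism of hulls} is a morphism compatible with the maps from $M$.
\end{definition}

By Lemma~\ref{lem:sat}, a hull $Q$ is generated by the image of $M$ and its own marked components, and $M_\infty\to Q_\infty$ is surjective. Hence $\rk Q\le\rk Q'\le\rk M$ whenever $Q'\to Q$ is a morphism of hulls.

\begin{lemma}\label{lem:hull}
Let $Q$ be a hull of $M$. There is an $s\in\bN_0$ such that every sequence $Q^t\to\cdots\to Q^1\to Q^0=Q$ of morphisms of hulls of the same rank contains at most $s$ non-isomorphisms.
\end{lemma}

\begin{proof}
Choose a marked $n$ such that $M$ and $Q$ are $n$-bounded. The maps $Q^i_\infty\to Q_\infty$ are bijective. By admissibility, $Q^{i+1}_v\to Q^i_v$ is therefore injective for every marked $v$. The cokernel of $M\to Q$ is $n$-bounded of rank zero, so $M_v\to Q_v$ is surjective for $v\ge n$. For marked $v\ge n$ it follows that $M_v\to Q^i_v$ is surjective and $Q^i_v\to Q_v$ is bijective.

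Consequently $Q^i$ is generated by the image of $M$ and the spaces $Q^i_v$ with $v<n$ marked. In particular $K_v\otimes_{K_n}Q^i_n\to Q^i_v$ is surjective for every $v\ge n$. Its composite with $Q^i_v\to Q_v$ is bijective, so $Q^i_v\to Q_v$ is bijective for all $v\ge n$.

Let $M$ be generated by $g$ elements, and let $e$ be the sum of the dimensions $\dim_kQ_v$ over the marked $v<n$. Then $Q^i$ is generated by $g+e$ elements, and so
\[ \delta_i:=\sum_{v<n}\dim_{K_v}Q^i_v\le n(g+e). \]
With at most $e$ exceptions, the maps $Q^{i+1}\to Q^i$ are bijective on all marked components, and therefore surjective. Such a surjection is an isomorphism unless $\delta_{i+1}>\delta_i$. We may thus take $s=e+(e+1)n(g+e)$.
\end{proof}

The following lemma is a substitute for injective envelopes.

\begin{lemma}\label{lem:extend}
Let $N\subset Y$ be a saturated subsystem and let $\varphi\colon N\to P$ be a morphism, where $N,Y,P\in\cS_n$ and $P$ is finite. There is a finite $I\in\cS_n$ containing $P$ such that $I/P$ is admissible and $\varphi$ extends to a morphism $Y\to I$.
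\end{lemma}

\begin{proof}
We work with $H_n$-modules, and codimensions are taken over $k$. Embed $P$ in a finite-dimensional injective module and extend $\varphi$ to a map from $Y$ to that module. The kernel $Y''$ of the extension has finite codimension, and $Y''\cap N=\ker\varphi$. Let $Z=Y/N$ and let $Z''$ be the image of $Y''$ in $Z$.

For marked $v<n$ we may regard $Z_v$ as a subspace of $Z_n$. Choose a $k$-subspace $T_v\subset Z_n$ of finite codimension with $T_v\cap Z_v=Z''_v$. Let $T$ be the largest $K_n$-subspace of $Z''_n$ contained in all these $T_v$. It has finite codimension in $Z_n$, because $[K_n:k]<\infty$. For $v\le n$ let $Z'_v$ consist of the elements of $Z''_v$ whose image in $Z_n$ lies in $T$. This defines a submodule $Z'\subset Z''$ of finite codimension. We have $Z'_n=T$, and $Z'_v=Z_v\cap T$ for marked $v<n$. Hence $Z/Z'$ is admissible.

Let $Y'$ be the preimage of $Z'$ in $Y''$, and let $I$ be the pushout of $P\leftarrow N\to Y/Y'$. Then $I$ is finite, and $P\to I$ is injective because $Y'\cap N\subset\ker\varphi$. Moreover $I/P\cong Z/Z'$, and $Y\to I$ extends $\varphi$.
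\end{proof}

We now choose the ray so as to prescribe the lengths of chains of saturated subsystems.

\begin{proposition}\label{prop:lengths}
Suppose that there is an infinite chain $k=k_0\subsetneq k_1\subsetneq\cdots$ of finite field extensions. For every non-empty $L\subset\bN_{\ge2}$ there are a ray over $k$ and a finite admissible system $M$ such that $L$ is the set of lengths of the finite maximal chains of $\Sat(M)$.
\end{proposition}

\begin{proof}
Put $r=\min L-2$ and choose $r_1,r_2,\ldots\in\bN_0$ with $L=\{r+2+r_i:i\in\bN\}$. Divide $\bN_0$ into consecutive intervals $B_0,B_1,\dots$ with $|B_0|=r+1$ and $|B_i|=r_i+1$ for $i\ge1$. Mark the largest element of each $B_i$, and let $K_v=k_i$ for $v\in B_i$. The smallest marked index is $r$. Define
\[
M_v=K_v\oplus 0\quad\text{for }v<r,\qquad M_v=K_v^2\quad\text{for }v\ge r,
\]
with the inclusions as maps. Then $M$ is finite and torsion-free, and $M_\infty=K^2$.

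Call a finite admissible system $Y\neq 0$ \emph{minimal} if $\Sat(Y)=\{0,Y\}$. If $N\subset N'$ belong to $\Sat(M)$, then $N'/N$ is admissible, and the interval between $N$ and $N'$ is isomorphic to $\Sat(N'/N)$. So a finite chain from $0$ to $M$ is a maximal chain of $\Sat(M)$ if and only if all its factors are minimal. Write $Y^\circ$ for the subsystem generated by the marked components of $Y$. We claim that the minimal systems are the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the simple systems consisting of $K_v$ at a single unmarked index $v$;
\item the finite torsion-free systems $Y$ of rank one with $Y=Y^\circ$.
\end{enumerate}
Let $Y$ be minimal. The elements that vanish in $Y_\infty$ form a saturated subsystem, so $Y$ has rank zero or is torsion-free. In the first case the marked components of $Y$ vanish. Then all subsystems are saturated, and $Y$ is as in (a). In the second case, $Y^\circ$ and the intersection of $Y$ with any line of $Y_\infty$ are nonzero saturated subsystems, and $Y$ is as in (b). Conversely, the systems in (a) are clearly minimal. A proper quotient of a system in (b) has rank zero. If it is admissible, then its marked components vanish, and so it is zero.

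Let $0=N^0\subset\cdots\subset N^\ell=M$ be a maximal chain. Exactly two of its factors are of type (b). One is $N^1$, since $M$ is torsion-free. Let $N^{j+1}/N^j$ be the other one. Then $G=N^1_\infty=N^j_\infty$ is a line in $K^2$. Let $i$ be minimal with $G\cap k_i^2\ne0$. We count the factors of type (a).

Systems of type (b) vanish at indices $v<r$, so there is exactly one factor of type (a) at each of these $r$ indices. The system $M/N^{j+1}$ vanishes at the marked index $r$, and hence at all $v\ge r$. Since $N^{j+1}/N^j$ is torsion-free, it follows that $N^j_v=G\cap K_v^2$ for $v\ge r$. The system $N^1$ has the same marked components as $N^j$ and is generated by them. So $N^1_v$ is nonzero exactly for $v\ge\max B_i$. Thus the factors of type (a) with index $v\ge r$ correspond to the unmarked $v\ge r$ in $B_i$. We conclude that
\[
\ell=r+2=\min L\quad\text{if }i=0,\qquad \ell=r+2+r_i\quad\text{if }i\ge1 .
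\]
Finally, every $i\ge1$ occurs. Let $G$ be spanned by $(1,\lambda)$ with $\lambda\in k_i\setminus k_{i-1}$, and consider
\[ 0\subset(M^\circ\cap G)^\circ\subset M^\circ\cap G\subset M^\circ\subset M. \]
The first and third factors are of type (b). The other two have finite length and vanish at the marked indices. Inserting composition series yields a maximal chain with line $G$.
\end{proof}

\begin{remark}\label{rem:family}
To realize all sets $L$ in one ring, we use a family of rays over $k$. A \emph{system} is then a family consisting of one system for each ray. It is \emph{finite} if all its members are finite and almost all are zero, and its rank is the sum of the ranks of its members. All other notions are defined ray by ray, and Lemmas~\ref{lem:sat}, \ref{lem:hull}, and \ref{lem:extend} and the last two sentences of Lemma~\ref{lem:finite} remain valid. (A hull of $M$ vanishes on every ray on which $M$ does, and in Lemma~\ref{lem:extend} we take $I=0$ on the rays with $P=0$.) The category $\cS_n$ is still hereditary. We write $H_n$ for its projective generator given by the regular modules.
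\end{remark}

\section{Models}\label{sec:models}

\begin{center}
\emph{Throughout this section we fix a family of rays over $k$, indexed by a set $J$.}
\end{center}

Let $\kappa=\max\{|k|,|J|,\aleph_0\}$. Let $X$ be the union of sets $\emptyset=X_0\subset X_1\subset\cdots$ with $|X_{n+1}\setminus X_n|=\kappa$. Let $D$ be the free field on $X$ over $k$, and put $D_n=D(X_n)$. Then $D=\bigcup_nD_n$ has cardinality $\kappa$. A \emph{$D$-system} is a system $V$ with a $k$-algebra homomorphism $D\to\End(V)$.

A morphism of systems is \emph{finitary} if its image is finite. The finitary endomorphisms of $V$ form an ideal of $\End(V)$. By Lemma~\ref{lem:finite} and the argument preceding Lemma~\ref{lem:index}, this ideal satisfies the hypothesis of Lemma~\ref{lem:deform}.

\begin{definition}
A \emph{model of level $n$} is a pair $(V,\Lambda)$ consisting of an $n$-bounded $D$-system $V$ and an $n$-bounded subsystem $\Lambda\subset V$ with the following properties.
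\begin{enumerate}[label=\textup{(\textbf{M\arabic*})}]
\item $V/\Lambda$ is admissible.
\item $(d\Lambda+\Lambda)/\Lambda$ is finite for all $d\in D$.
\item $x\Lambda=\Lambda$ for all $x\in X\setminus X_n$.
\end{enumerate}
We put $R_n(V,\Lambda)=\{d\in D_n:d\Lambda\subset\Lambda\}$, and use the same notation for models of higher level.

A model $(V',\Lambda')$ of level at least $n$ is an \emph{$n$-refinement} of $(V,\Lambda)$ if there are $D_n$-stable subsystems $U^-,U^+\subset V'$ with $U^-\subset\Lambda'\subset U^+$ and $V'/U^+$ admissible, and a $D_n$-equivariant isomorphism $U^+/U^-\cong V$ that maps $\Lambda'/U^-$ onto $\Lambda$.
\end{definition}

Since admissible systems are closed under extensions, $n$-refinement is transitive.

Let $(V,\Lambda)$ be a model of level at least $n$. Let $a,b,b_1,\dots,b_m\in R_n(V,\Lambda)$ with $a\ne0$ and $m\ge1$, and write $\bb=(b_1,\dots,b_m)$. We define
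\[
M(a)=\Lambda/a\Lambda\qquad\text{and}\qquad N_a(b)=(b\Lambda+a\Lambda)/a\Lambda\subset M(a).
\]
The system $M(a)\cong a^{-1}\Lambda/\Lambda$ is finite and admissible. We let $Q_a(\bb)$ be the saturation of the image of
\[
M(a)\to(V/\Lambda)^m,\qquad \lambda+a\Lambda\mapsto(b_ia^{-1}\lambda+\Lambda)_{i\in[1,m]}.
\]
By Lemma~\ref{lem:sat} this is a hull of $M(a)$. For $c\in R_n(V,\Lambda)$, omitting the last coordinate gives a morphism of hulls $Q_a(\bb,c)\to Q_a(\bb)$.

\begin{lemma}\label{lem:invariance}
Passing to an $n$-refinement does not change the ring $R_n(V,\Lambda)$. For elements of this ring, it does not change the systems $M(a)$, the subsystems $N_a(b)$, or the morphisms of hulls $Q_a(\bb,c)\to Q_a(\bb)$.
\end{lemma}

\begin{proof}
A nonzero $d\in D_n$ maps each of $U^+$ and $U^-$ onto itself. Hence $d\Lambda'$ is the preimage of $d\Lambda$ in $U^+$, which gives the claims on the ring, on $M(a)$, and on $N_a(b)$. Moreover, $V/\Lambda=U^+/\Lambda'$ is saturated in $V'/\Lambda'$. So a subsystem of $(V/\Lambda)^m$ has the same saturation in $(V/\Lambda)^m$ as in $(V'/\Lambda')^m$.
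\end{proof}

We first refine a model so that it has many finitary endomorphisms. Extension groups are formed in $\cS_n$. A model $(V,\Lambda)$ of level $n$ is \emph{prepared} if $V$ is projective in $\cS_n$ and there is an $n$-bounded $D$-stable subsystem $U\subset\Lambda$ such that
\begin{enumerate}[label=\textup{(\textbf{P\arabic*})}]
\item $\Ext^1(C,V/U)=0$ for every finite admissible $C\in\cS_n$, and
\item $U$ contains a direct summand of the $D$-system $V$ that is isomorphic to $D\otimes H_n$.
\end{enumerate}

\begin{lemma}\label{lem:prepare}
Every model of level $n$ has a prepared $n$-refinement of level $n$.
\end{lemma}

\begin{proof}
Let $(V,\Lambda)$ be the model. We begin with the usual small object argument (cf.\ \cite{ET}). For every finite admissible $C\in\cS_n$, up to isomorphism, fix an exact sequence $0\to P'_C\to P_C\to C\to0$ with $P_C$ finite and projective in $\cS_n$. Form the pushout $V^\sharp$ of
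\[
V\longleftarrow\bigoplus_{(C,h)}D\otimes P'_C\longrightarrow\bigoplus_{(C,h)}D\otimes P_C,
\]
where $h$ runs through all morphisms $P'_C\to V$. This is an $n$-bounded $D$-system containing $V$. The quotient $V^\sharp/V$ is a direct sum of admissible systems, and every $h$ extends to a morphism $P_C\to V^\sharp$. Let $V'$ be the union of $V\subset V^\sharp\subset V^{\sharp\sharp}\subset\cdots$. Then $V'/V$ is admissible. Since $P'_C$ is finite, every morphism $P'_C\to V'$ extends to $P_C$, that is, $\Ext^1(C,V')=0$. The pair $(V',\Lambda)$ is a model of level $n$, and an $n$-refinement with $U^-=0$ and $U^+=V$.

Now choose a surjection $P\to V'$ with $P$ projective in $\cS_n$. It induces a surjection of $D$-systems
\[ V''=(D\otimes P)\oplus(D\otimes H_n)\to V' \]
that is zero on the second summand. Let $U$ be its kernel and $\Lambda''$ the preimage of $\Lambda$. Then $(V'',\Lambda'')$ is a prepared model. It is an $n$-refinement of $(V',\Lambda)$ with $U^-=U$ and $U^+=V''$.
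\end{proof}

\begin{lemma}\label{lem:lift}
Let $(V,\Lambda)$ be a prepared model of level $n$. Let $\Lambda^m\subset\Lambda_1\subset V^m$ and $U\subset\Lambda_2\subset\Lambda$ be $n$-bounded subsystems such that $\Lambda_1/\Lambda^m$ and $\Lambda/\Lambda_2$ are finite and $V^m/\Lambda_1$ is admissible. Let $\psi\colon\Lambda_1\to V/\Lambda_2$ be finitary.
\begin{enumerate}
\item The morphism $\psi$ is induced by a finitary morphism $V^m\to V$.
\item For $x_1,\dots,x_m\in X\setminus X_n$ there are finitary $f_1,\dots,f_m\in\End(V)$ such that $\psi$ is induced by the row $(x_1+f_1,\dots,x_m+f_m)\colon V^m\to V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P$ be the image of $\psi$. By Lemma~\ref{lem:extend}, $\psi$ extends to $V^m\to I$, where $I\supset P$ is finite and $I/P$ is admissible. Since $V/\Lambda_2$ is a quotient of $V/U$ and $\cS_n$ is hereditary, (P1) gives $\Ext^1(I/P,V/\Lambda_2)=0$. Hence the inclusion $P\to V/\Lambda_2$ extends to $I$. The composite $V^m\to I\to V/\Lambda_2$ is a finitary extension of $\psi$. Choose a finite $n$-bounded $Y\subset V$ that maps onto its image. As $V^m$ is projective, the composite lifts to $V^m\to Y$.

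(2) By (M3), the row $(x_1,\dots,x_m)$ maps $\Lambda^m$ into $\Lambda$. So the morphism $\Lambda_1\to V/\Lambda_2$ that it induces is finitary. Subtract it from $\psi$ and apply (1).
\end{proof}

The next proposition is the inductive step of the construction.

\begin{proposition}\label{prop:step}
Let $(V,\Lambda)$ be a model of level $n$, and put $R=R_n(V,\Lambda)$. There is an $n$-refinement $(V',\Lambda')$ of level $n+1$ such that $R'=R_{n+1}(V',\Lambda')$ has the following properties, for all $a\in R^\bullet$, $m\in\bN$, $\bb\in R^m$, and $c\in R$.
\begin{enumerate}
\item Every finite admissible $M\in\cS_n$ is isomorphic to $M(x)$ for some nonzero $x\in R'$.
\item For every $n$-bounded saturated $N\subset M(a)$ there is an $x\in R'$ with $a\in xR'$ and $N_a(x)=N$.
\item For every $n$-bounded subsystem $N\subset M(a)$ there is an $x\in R'$ with $N_a(xa)=N$.
\item If $N_a(c)\subset\sum_iN_a(b_i)$, then $c\in aR'+\sum_ib_iR'$.
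\item If $Q_a(\bb,c)\to Q_a(\bb)$ is an isomorphism, then $c\in R'a+\sum_iR'b_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:invariance} and \ref{lem:prepare} we may assume that $(V,\Lambda)$ is prepared. Note that $U=aU\subset a\Lambda$ for all $a\in R^\bullet$. By a \emph{task} we mean a choice of data satisfying the hypothesis of one of (1)--(5), where $M$ in (1) is taken up to isomorphism. There are at most $\kappa$ tasks. We assign one letter $x$ to each task of type (1), (2), or (3), and $m$ letters $x_1,\dots,x_m$ to each task of type (4) or (5). These letters are taken from $X_{n+1}\setminus X_n$, and no letter is used twice.

We shall choose finitary endomorphisms $f_x$ such that the operators $\wt x=x+f_x$ solve the tasks. Then we deform the action of $D$ so that the letters themselves solve them.

\smallskip
\emph{Step 1: Tasks of types \textup{(3)}, \textup{(4)}, and \textup{(5)}.}
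Consider a task of type (3). As a system, $D\otimes H_n$ is an infinite direct sum of copies of $H_n$, so it maps onto $N$. Composing with the projection given by (P2), we obtain $\psi\colon\Lambda\to N\subset V/a\Lambda$ with $\psi(a\Lambda)=N$. By Lemma~\ref{lem:lift}(2), with $\Lambda_1=\Lambda$ and $\Lambda_2=a\Lambda$, we can choose $f_x$ such that $\wt x$ induces $\psi$. Then
\begin{equation}\label{eq:t3}
\wt x\Lambda\subset\Lambda\qquad\text{and}\qquad(\wt xa\Lambda+a\Lambda)/a\Lambda=N.
\end{equation}

Consider a task of type (4). The subsystem $\Lambda$ of $V$ is projective in $\cS_n$. The hypothesis therefore yields $p_1,\dots,p_m\in\End(\Lambda)$ with $(c-\sum_ib_ip_i)\Lambda\subset a\Lambda$. Let $\Lambda_2$ be the kernel of the morphism $\Lambda\to M(a)^m$ given by $b_1,\dots,b_m$. It contains $U$, and $\Lambda/\Lambda_2$ is finite. Applying Lemma~\ref{lem:lift}(2) to each $i$ separately, choose $f_{x_i}$ such that $(\wt x_i-p_i)\Lambda\subset\Lambda_2$. Then
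\begin{equation}\label{eq:t4}
\wt x_i\Lambda\subset\Lambda\qquad\text{and}\qquad a^{-1}\Big(c-\sum_ib_i\wt x_i\Big)\Lambda\subset\Lambda.
\end{equation}

Consider a task of type (5). By hypothesis, $Q_a(\bb,c)$ is the graph of a morphism $Q_a(\bb)\to V/\Lambda$. Let $\Lambda_1\subset V^m$ be the preimage of $Q_a(\bb)$, and let $\psi$ be the composite $\Lambda_1\to Q_a(\bb)\to V/\Lambda$. Then $\psi$ vanishes on $\Lambda^m$, and it maps $(b_ia^{-1}\lambda)_i$ to $ca^{-1}\lambda+\Lambda$ for all elements $\lambda$ of $\Lambda$. By Lemma~\ref{lem:sat} we may apply Lemma~\ref{lem:lift}(2) with $\Lambda_2=\Lambda$, and choose the $f_{x_i}$ such that $(\wt x_1,\dots,\wt x_m)$ induces $\psi$. Then
\begin{equation}\label{eq:t5}
\wt x_i\Lambda\subset\Lambda\qquad\text{and}\qquad\Big(c-\sum_i\wt x_ib_i\Big)a^{-1}\Lambda\subset\Lambda.
\end{equation}

\smallskip
\emph{Step 2: Tasks of types \textup{(1)} and \textup{(2)}.}
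To each such task we attach finite $n$-bounded systems $F_2\subset F_1\subset F$. For type (1) we take $F_2=0$ and $F_1=F=M$. For type (2), let $\Lambda_N\subset\Lambda$ be the preimage of $N$. Then $V/\Lambda_N$ is admissible. By Lemma~\ref{lem:lift}(1), the natural map $\Lambda\to V/\Lambda_N$ is induced by a finitary $e\in\End(V)$. Thus
\begin{equation}\label{eq:e}
(1-e)\Lambda\subset\Lambda_N,\qquad\text{and hence}\qquad e\Lambda\subset\Lambda\quad\text{and}\quad e\Lambda_N\subset\Lambda_N.
\end{equation}
We take $F=eV$, $F_1=F\cap\Lambda$, and $F_2=F\cap\Lambda_N$. Projective objects of $\cS_n$ are torsion-free, so $V$ is admissible. Hence, for both types, $F$, $F/F_1$, and $F/F_2$ are admissible.

If $x$ is the letter of the task and $W_x^+\subset W_x$ is as in Lemma~\ref{lem:index}, put
\[
V_x=W_x\otimes F\qquad\text{and}\qquad\Lambda_x=W_x^+\otimes F_1+W_x\otimes F_2 .
\]
Then $V_x$ is an admissible $D$-system. The quotient $V_x/\Lambda_x$ is a direct sum of copies of $F/F_1$ and $F/F_2$, so it is admissible as well. By Lemma~\ref{lem:index}, the pair $(V_x,\Lambda_x)$ satisfies (M2), and $d\Lambda_x=\Lambda_x$ for all nonzero $d\in D(X\setminus\{x\})$. Summing over all tasks of types (1) and (2), let
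\[
\wt V=V\oplus\bigoplus_xV_x\qquad\text{and}\qquad\wt\Lambda=\Lambda\oplus\bigoplus_x\Lambda_x .
\]
Each $d\in D$ stabilizes all but finitely many $\Lambda_x$. Hence $(\wt V,\wt\Lambda)$ is a model of level $n+1$, and $\wt V$ is admissible. This model is an $n$-refinement of $(V,\Lambda)$, with $U^-=\bigoplus_x\Lambda_x$ and $U^+=V\oplus U^-$. Extend the endomorphisms chosen in Step~1 by zero on the new summands. The letters of Step~1 and the nonzero elements of $D_n$ map each $\Lambda_x$ onto itself. So \eqref{eq:t3}, \eqref{eq:t4}, and \eqref{eq:t5} remain true with $\wt\Lambda$ in place of $\Lambda$.

For a task of type (1) we put $f_x=0$. Then $\wt x$ is an automorphism of $\wt V$, and by Lemma~\ref{lem:index}(3),
\begin{equation}\label{eq:t1}
\wt x\wt\Lambda\subset\wt\Lambda\qquad\text{and}\qquad\wt\Lambda/\wt x\wt\Lambda\cong M.
\end{equation}
For a task of type (2), choose $w\in W_x^+\setminus xW_x^+$ and a complement $W'$ of $kw$ in $W_x$ that contains $xW_x^+$. Identify $w\otimes F$ with $F$, and put $Z=xW_x^+\otimes F_1+W'\otimes F_2$. Then
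\[
V_x=F\oplus(W'\otimes F),\qquad\Lambda_x=F_1\oplus Z,\qquad x\Lambda_x=F_2\oplus Z.
\]
As in the proof of Schanuel's lemma, consider the automorphism $g$ of $V\oplus F$ given by
\[
g(u,y)=(u-eu-y,\;y+eu),\qquad g^{-1}(u,y)=(u+y,\;y-ey-eu).
\]
By \eqref{eq:e}, $g$ maps $\Lambda\oplus F_2$ into $\Lambda_N\oplus F_1$, and $g^{-1}$ maps $\Lambda_N\oplus F_1$ into $\Lambda\oplus F_2$. Extend $g$ to $\wt V$ by the identity on the remaining summands. Then $g-1$ is finitary, and we put $f_x=(g-1)x$. The operator $\wt x=gx$ is an automorphism of $\wt V$, and $\wt x\wt\Lambda$ arises from $\wt\Lambda$ by replacing the summand $\Lambda$ with $\Lambda_N$. That is,
\begin{equation}\label{eq:t2}
a\wt\Lambda\subset\wt x\wt\Lambda\subset\wt\Lambda\qquad\text{and}\qquad\wt x\wt\Lambda/a\wt\Lambda=N.
\end{equation}

\smallskip
\emph{Step 3: Deformation.}
Put $f_x=0$ for all letters not assigned to a task. Apply Lemma~\ref{lem:deform} to the action $\rho\colon D\to\End(\wt V)$ and the ideal of finitary endomorphisms. Through $\rho'$, the system $V'=\wt V\otimes k(z)$ becomes a $D$-system. Let
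\[
U^+=\wt V\otimes\cO,\qquad U^-=\wt V\otimes z\cO,
\]
and let $\Lambda'\subset U^+$ be the preimage of $\wt\Lambda$ under $U^+\to U^+/U^-=\wt V$.

We check that $(V',\Lambda')$ is a model of level $n+1$. Both systems are $n$-bounded. The system $V'/U^+$ is a direct sum of copies of $\wt V$, and $U^+/\Lambda'\cong\wt V/\wt\Lambda$. Both are admissible, which gives (M1). For $d\in D$, the operator $\rho'(d)$ is the sum of $\rho(d)\otimes1$ and finitely many operators $f\otimes q$, with $f$ finitary and $q\in z^{-s}\cO$ for some $s\in\bN_0$. The first of these maps $\Lambda'$ into $d\wt\Lambda+U^-$. The others map $\Lambda'$ into $f(\wt V)\otimes z^{-s}\cO$, which is finite modulo $U^-$. This gives (M2). Finally, $\rho'=\rho\otimes1$ on $D_n$ and on $X\setminus X_{n+1}$. Hence (M3) holds, and $(V',\Lambda')$ is an $n$-refinement of $(\wt V,\wt\Lambda)$.

The subalgebra of $D$ generated by $D_n$ and $X$ stabilizes $U^+$ and $U^-$. In its induced action on $\wt V$, the elements of $D_n$ act as before, and each letter $x$ acts as $\wt x$. An element of this subalgebra stabilizes $\Lambda'$ if and only if the induced operator stabilizes $\wt\Lambda$. Thus \eqref{eq:t4} shows that the $x_i$ and $a^{-1}(c-\sum_ib_ix_i)$ belong to $R'$, which proves (4). In the same way \eqref{eq:t5} proves (5), and \eqref{eq:t3} proves (3).

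If $x$ belongs to a task of type (1) or (2), then $\wt x$ is invertible. By Lemma~\ref{lem:deform}(2), $x$ maps each of $U^+$ and $U^-$ onto itself. Hence $x\Lambda'$ is the preimage of $\wt x\wt\Lambda$ in $U^+$. Now (1) follows from \eqref{eq:t1}. From \eqref{eq:t2} we get $x\in R'$, $x^{-1}a\in R'$, and $N_a(x)=N$, which proves (2).
\end{proof}

\section{Noetherian domains}\label{sec:noeth}

We now pass to the limit and apply the result to the systems of Proposition~\ref{prop:lengths}.

\begin{theorem}\label{thm:realization}
Given a family of rays over $k$, indexed by $J$, there is a $k$-algebra $R$ of cardinality at most $\max\{|k|,|J|,\aleph_0\}$ with the following properties.
\begin{enumerate}
\item $R$ is a simple Noetherian domain. Its left and right Krull dimensions and its global dimension are at most two.
\item Every right ideal is generated by two elements, and the intersection of two principal right ideals is principal.
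\item For every finite admissible system $M$ there is an $a\in R^\bullet$ with $[aR,R]\cong\Sat(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Start with the model $(0,0)$ of level $0$, and apply Proposition~\ref{prop:step} repeatedly. This gives models $(V^{(n)},\Lambda^{(n)})$ of level $n$, such that every later model is an $n$-refinement of the $n$-th one. By Lemma~\ref{lem:invariance}, the rings $R_n(V^{(n)},\Lambda^{(n)})$ form an ascending chain. Let $R\subset D$ be their union, which is a domain. By the same lemma, $M(a)$, $N_a(b)$, and $Q_a(\bb)$ are defined for elements of $R$, and can be computed at any sufficiently high level. Every finite system is $n$-bounded for large $n$. Hence the five statements of Proposition~\ref{prop:step} hold with $R'=R$ and without boundedness assumptions. We refer to them as (S1)--(S5). Fix $a\in R^\bullet$.

\smallskip
\emph{Right ideals.}
For a right ideal $I$ containing $a$, put $N(I)=\sum_{b\in I}N_a(b)\subset M(a)$. By Lemma~\ref{lem:finite}, finitely many summands suffice. So (S4) shows that $I\subset I'$ if and only if $N(I)\subset N(I')$. Since $N(aR+bR)=N_a(b)$, (S3) shows that every subsystem of $M(a)$ is of the form $N(aR+xaR)$. Thus $I\mapsto N(I)$ is an isomorphism from the lattice of right ideals containing $a$ onto the lattice of subsystems of $M(a)$. Moreover, every right ideal containing $a$ has the form $aR+xaR$ with $x\in R$. Hence all right ideals are generated by two elements, and $R$ is right Noetherian. Taking $I=R$ gives $RaR=R$, so $R$ is simple.

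If $a\in cR$, then $N(cR)=c\Lambda^{(n)}/a\Lambda^{(n)}$ for large $n$, and $M(a)/N(cR)=M(c)$ is admissible. Conversely, by (S2) every saturated subsystem corresponds to a principal right ideal. Therefore
\[ [aR,R]\cong\Sat(M(a)). \]
Together with (S1), this proves (3).

Let $b,c\in R^\bullet$. A right Noetherian domain is a right Ore domain, so we may choose $a\in bR\cap cR$ nonzero. The intersection of two saturated subsystems of $M(a)$ is saturated. Hence $bR\cap cR$ is principal, and (2) is proved. The exact sequence
\[ 0\to bR\cap cR\to bR\oplus cR\to bR+cR\to0 \]
shows that every right ideal has projective dimension at most one. So the right global dimension is at most two.

\smallskip
\emph{Left ideals.}
For a left ideal $I$ containing $a$, let $r(I)\le\rk M(a)$ be the largest rank of a hull $Q_a(\bb)$, where $\bb$ runs through the tuples of elements of $I$. We claim that $I'/I$ has finite length if $I\subset I'$ and $r(I)=r(I')$.

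Choose a tuple $\bb$ in $I$ with $\rk Q_a(\bb)=r(I)$. Let $I=I_0\subsetneq I_1\subsetneq\cdots\subsetneq I_t\subset I'$ be left ideals, and choose $c_j\in I_j\setminus I_{j-1}$. The hulls in the sequence
\[
Q_a(\bb,c_1,\dots,c_t)\to\cdots\to Q_a(\bb,c_1)\to Q_a(\bb)
\]
all have rank $r(I)$. By (S5), none of the maps is an isomorphism. So Lemma~\ref{lem:hull} bounds $t$ independently of the chain, and the claim follows.

Along an ascending chain of left ideals containing $a$, the function $r$ is eventually constant, and it takes the same value on the union. By the claim, the chain stabilizes. Hence $R$ is left Noetherian. In particular, its left and right global dimensions agree.

\smallskip
\emph{Krull dimension.}
Along a descending chain of left ideals containing $a$, the function $r$ is again eventually constant, so almost all factors have finite length. The same holds for right ideals, by Lemma~\ref{lem:finite}, if we use $\rk N(I)$ in place of $r(I)$. Thus $R/Ra$ and $R/aR$ have Krull dimension at most one for all $a\in R^\bullet$. In a descending chain of one-sided ideals of $R$, all factors but at most one are subquotients of such modules. Hence both Krull dimensions of $R$ are at most two.
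\end{proof}

\begin{theorem}\label{thm:main}
For every field $F$ there is an $F$-algebra $R$ that is a simple Noetherian domain and satisfies
\[
  \cL(R)=\big\{\{0\},\{1\}\big\}\,\cup\,\{\,L : \emptyset\ne L\subset\bN_{\ge2}\,\}.
\]
In particular, $R$ does not have bounded factorizations. The left and right Krull dimensions and the global dimension of $R$ are equal to two, and the intersection of two principal right ideals of $R$ is principal.
\end{theorem}

\begin{proof}
Let $k=F(t)$. The fields $k_i=F(t^{1/2^i})$ satisfy the hypothesis of Proposition~\ref{prop:lengths}. For each non-empty $L\subset\bN_{\ge2}$ take the ray and the system $M_L$ given by that proposition, and extend $M_L$ by zero on the other rays. Apply Theorem~\ref{thm:realization} to this family of rays. For each $L$ there is an $a\in R^\bullet$ with $[aR,R]\cong\Sat(M_L)$, and then $\sL(a)=L$ by \eqref{eq:chains}. Units and atoms contribute $\{0\}$ and $\{1\}$, and no other set can be a set of lengths in a Noetherian domain.

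A Noetherian domain of right or left Krull dimension at most one has bounded factorizations \cite[Proposition 3.1]{BBNS}. A hereditary Noetherian prime ring has Krull dimension at most one \cite[Chapter 6]{MR}. So all three dimensions equal two.
\end{proof}

\begin{corollary}
There is a countable simple Noetherian domain with an element $a$ such that $\sL(a)$ is infinite and $\cat_\sd(a)=\infty$ for every distance $\sd$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:realization} with $k=\bQ$ and the single ray belonging to $L=\{2^i:i\in\bN\}$. The set $\Delta(L)$ is unbounded.
\end{proof}

\begin{remark}
By \cite{BBNS}, the ring in Theorem~\ref{thm:main} is not Auslander--Gorenstein. Thus, in the homological criterion for bounded factorizations proved there, the Auslander condition cannot be dropped, even in global dimension two. Our construction uses infinitely many letters, and it leaves open whether a Noetherian domain that is finitely generated as an algebra over a field must have bounded factorizations.
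\end{remark}

\section{Weyl algebras}\label{sec:weyl}

\begin{center}
\emph{Throughout this section, $k$ has characteristic zero and $\overline k$ is an algebraic closure of $k$.}
\end{center}

Let $A=A_1(k)=k[x][\partial]$ be the first Weyl algebra, where $\partial x-x\partial=1$. It is contained in the principal ideal domain $B=k(x)[\partial]$. For $\lambda_1,\dots,\lambda_n,c_1,\dots,c_n\in\bQ$ and $T\subset[1,n]$, put
\[
w_T=\det\big(\lambda_i^j(x-c_i)+j\lambda_i^{j-1}\big)_{j\in[0,|T|-1],\ i\in T}\in\bQ[x],
\]
with $w_\emptyset=1$. Up to an exponential factor, $w_T$ is the Wronskian of the functions $(x-c_i)e^{\lambda_ix}$ with $i\in T$. Such Wronskians are familiar from Wilson's work on the adelic Grassmannian \cite{Wilson}.

\begin{lemma}\label{lem:wronski}
For every $n\in\bN$ there are pairwise distinct $\lambda_1,\dots,\lambda_n\in\bQ$ and $c_1,\dots,c_n\in\bQ$ such that $\deg w_T=|T|$ for all $T\subset[1,n]$ and the polynomials $w_T$ are pairwise coprime.
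\end{lemma}

\begin{proof}
For $i\in T$ let $\sigma_{i,T}=\sum_{j\in T\setminus\{i\}}(\lambda_i-\lambda_j)^{-1}$. Choose the $\lambda_i$ distinct and such that, for each fixed $i$, the numbers $\sigma_{i,T}$ are pairwise distinct. This only requires finitely many nonzero rational functions not to vanish. If $\Delta_T=\det(\lambda_i^j)$ denotes the Vandermonde determinant, then
\[ w_T=\prod_{i\in T}\Big(x-c_i+\frac{\partial}{\partial\lambda_i}\Big)\Delta_T \qquad\text{and}\qquad \frac{\partial\Delta_T}{\partial\lambda_i}=\sigma_{i,T}\Delta_T. \]
In particular $\deg w_T=|T|$. Put $c_i=is$ with $s\in\bN$. For $i\in T$ we have, coefficientwise in $y$,
\[
\lim_{s\to\infty}s^{1-|T|}\,w_T(c_i+y)=(y+\sigma_{i,T})\,\Delta_T\prod_{j\in T\setminus\{i\}}(i-j).
\]
By Hurwitz's theorem, $w_T$ has a complex root $is-\sigma_{i,T}+o(1)$ for each $i\in T$. For large $s$, the roots belonging to different pairs $(i,T)$ are distinct. By counting, they are all the roots of the $w_T$.
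\end{proof}

\begin{theorem}\label{thm:weyl}
For every finite poset $\cP$ with a least and a greatest element there is an $f\in A^\bullet$ with $[fA,A]\cong\cP$.
\end{theorem}

\begin{proof}
We may assume $n=|\cP|-1\ge1$. Label the elements other than the least one by $[1,n]$, and send $p\in\cP$ to the set of labels of the elements $\le p$. This identifies $\cP$ with a family $\cT$ of subsets of $[1,n]$, ordered by inclusion, that contains $\emptyset$ and $[1,n]$. Choose $\lambda_i$ and $c_i$ as in Lemma~\ref{lem:wronski}. Let $q\in\bQ[x]$ be the monic squarefree polynomial with the same roots as $\prod_{T\in\cT}w_T$, and put
\[ r_i=\lambda_i+\frac1{x-c_i}+\frac{q'}{2q}. \]
For $i\ne j$, the function $r_i-r_j$ does not vanish at infinity, so it is not the logarithmic derivative of a rational function. Hence the simple modules $B/B(\partial-r_i)$ are pairwise non-isomorphic. Let $P_T$ be the monic generator of $\bigcap_{i\in T}B(\partial-r_i)$, with $P_\emptyset=1$. Then $B/BP_T\cong\bigoplus_{i\in T}B/B(\partial-r_i)$. So $P_T$ has order $|T|$, and the monic right divisors of $P_S$ in $B$ are exactly the $P_T$ with $T\subset S$. We define
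\[ f_T=q^{|T|}P_T\qquad\text{and}\qquad f=f_{[1,n]}. \]

We examine these operators at a point $b\in\overline k$. Put $t=x-b$ and $y_i=q^{1/2}(x-c_i)\exp(\lambda_it)\in\overline k(\!(t^{1/2})\!)$. Then $y_i'=r_iy_i$. The Wronskian of $(y_i)_{i\in T}$ is
\[ \Omega_T=q^{|T|/2}\,w_T\,\exp\Big(\sum_{i\in T}\lambda_it\Big)\ne0. \]
Hence $P_T$ is the unique monic operator of order $|T|$ over $\overline k(\!(t^{1/2})\!)$ that annihilates these $y_i$. We make two observations.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \emph{If $q(b)\ne0$, then the coefficients of $P_T$ are regular at $b$ if and only if $w_T(b)\ne0$.}
\item \emph{If $q(b)=0$ and $T\subset S$, then the coefficients of $f_Sf_T^{-1}\in B$ are regular at $b$, and this operator preserves the $t$-adic valuation on $\overline k(\!(t)\!)$.}
\end{enumerate}
In case (a) we have $y_i\in\overline k[\![t]\!]$. One implication follows from Cramer's rule. The other holds because, for $T\ne\emptyset$, the coefficient of $\partial^{|T|-1}$ in $P_T$ is $-\Omega_T'/\Omega_T$.

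In case (b) we have $y_i\in t^{1/2}\overline k[\![t]\!]$. Call an operator \emph{elementary} if it has the form $t\partial-u$ with $u\in\overline k[\![t]\!]$ and $u(0)\in\frac12+\bZ$. Such an operator maps $t^{1/2}\overline k[\![t]\!]$ into itself and preserves the valuation on $\overline k(\!(t)\!)$. Suppose that $t^{|T|}P_T$ is a product of elementary operators, and let $i\notin T$. Then $y=t^{|T|}P_T(y_i)$ is a nonzero element of $t^{1/2}\overline k[\![t]\!]$. So $t\partial-ty'/y$ is elementary, and by uniqueness
\[ t^{|T|+1}P_{T\cup\{i\}}=(t\partial-ty'/y)\,t^{|T|}P_T. \]
By induction, starting from $T=\emptyset$, it follows that $(t^{|S|}P_S)(t^{|T|}P_T)^{-1}$ is a product of elementary operators whenever $T\subset S$. Since $q/t$ is a unit of $\overline k[\![t]\!]$, this proves (b).

Let $T\subset S$ belong to $\cT$. If $q(b)\ne0$, then the monic operators $P_S$ and $P_T$ are regular at $b$ by (a), and hence so is $f_Sf_T^{-1}$. Together with (b), this shows that $f_Sf_T^{-1}\in A$. In particular $f\in A$, and $f=(ff_T^{-1})f_T$ is a product in $A$ for each $T\in\cT$.

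Conversely, let $f=gh$ with $g,h\in A$. Then $h=rf_T$ for some $T\subset[1,n]$ and $r\in k(x)^\times$. The leading coefficient $rq^{|T|}$ of $h$ divides the leading coefficient $q^n$ of $f$. Hence, away from the roots of $q$, the function $r$ has no zeros or poles and $P_T$ is regular. By (a), all roots of $w_T$ are roots of $q$. By Lemma~\ref{lem:wronski}, this forces $T\in\cT$. Now let $b$ be a root of $q$, and let $\mu$ be the valuation of $r$ at $b$. Apply $h$ and $g=(ff_T^{-1})r^{-1}$ to the constant function $1$. By (b), the resulting polynomials have valuations $\mu$ and $-\mu$ at $b$. So $\mu=0$, and we conclude that $r\in k^\times$.

Thus $[fA,A]$ consists of the right ideals $ff_T^{-1}A$ with $T\in\cT$. Finally, $ff_T^{-1}A\subset ff_S^{-1}A$ holds if and only if $f_Sf_T^{-1}\in A$, which for $S,T\in\cT$ is equivalent to $T\subset S$.
\end{proof}

For algebraically closed $k$, Bell, Heinle, and Levandovskyy \cite{BHL} have shown that each nonzero element of $A$ has only finitely many factorizations, up to scalars. The posets $[fA,A]$ are then finite, so Theorem~\ref{thm:weyl} characterizes them completely.

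\begin{corollary}\label{cor:weyl}
For every $m\in\bN$, the $m$-th Weyl algebra satisfies
\[
  \cL(A_m(k))=\big\{\{0\},\{1\}\big\}\,\cup\,\{\,L : \emptyset\ne L\subset\bN_{\ge2},\ L\text{ finite}\,\}.
\]
In particular, $\Delta(A_m(k))=\bN$, and $\cat_\sd(A_m(k)^\bullet)=\infty$ for every distance $\sd$.
\end{corollary}

\begin{proof}
The total degree is additive on products and positive on non-units, so all sets of lengths are finite and non-empty. Let $L\subset\bN_{\ge2}$ be finite and non-empty. Take one chain of length $\ell$ for each $\ell\in L$, and identify all their least elements and all their greatest elements. The maximal chains of the resulting poset are the given chains. By Theorem~\ref{thm:weyl} and \eqref{eq:chains}, $L=\sL(f)$ for some $f\in A_1(k)$. The degree in the variables $x_2,\partial_2,\dots,x_m,\partial_m$ is also additive on products. Hence every divisor of $f$ in $A_m(k)$ lies in $A_1(k)$, and $f$ has the same set of lengths in both rings. The last assertions follow by taking $L=\{2,2+d\}$ with $d\in\bN$.
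\end{proof}

\begin{thebibliography}{BBNS23}

\bibitem[AAZ90]{AAZ}
D.~D. Anderson, D.~F. Anderson, and M.~Zafrullah.
Factorization in integral domains.
\emph{J. Pure Appl. Algebra}, 69:1--19, 1990.

\bibitem[BBNS23]{BBNS}
J.~P. Bell, K.~Brown, Z.~Nazemian, and D.~Smertnig.
On noncommutative bounded factorization domains and prime rings.
\emph{J. Algebra}, 622:404--449, 2023.

\bibitem[BHL17]{BHL}
J.~P. Bell, A.~Heinle, and V.~Levandovskyy.
On noncommutative finite factorization domains.
\emph{Trans. Amer. Math. Soc.}, 369:2675--2695, 2017.

\bibitem[BS15]{BS}
N.~R. Baeth and D.~Smertnig.
Factorization theory: From commutative to noncommutative settings.
\emph{J. Algebra}, 441:475--551, 2015.

\bibitem[CH94]{CH}
R.~C. Cannings and M.~P. Holland.
Right ideals of rings of differential operators.
\emph{J. Algebra}, 167:116--141, 1994.

\bibitem[Coh06]{Cohn}
P.~M. Cohn.
\emph{Free ideal rings and localization in general rings}.
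Cambridge University Press, Cambridge, 2006.

\bibitem[DR76]{DR}
V.~Dlab and C.~M. Ringel.
Indecomposable representations of graphs and algebras.
\emph{Mem. Amer. Math. Soc.}, 6(173), 1976.

\bibitem[ET01]{ET}
P.~C. Eklof and J.~Trlifaj.
How to make Ext vanish.
\emph{Bull. London Math. Soc.}, 33:41--51, 2001.

\bibitem[Fri13]{Frisch}
S.~Frisch.
A construction of integer-valued polynomials with prescribed sets of lengths of factorizations.
\emph{Monatsh. Math.}, 171:341--350, 2013.

\bibitem[GHK06]{GHK}
A.~Geroldinger and F.~Halter-Koch.
\emph{Non-unique factorizations}.
Chapman \& Hall/CRC, Boca Raton, FL, 2006.

\bibitem[Kai99]{Kainrath}
F.~Kainrath.
Factorization in Krull monoids with infinite class group.
\emph{Colloq. Math.}, 80:23--30, 1999.

\bibitem[MR01]{MR}
J.~C. McConnell and J.~C. Robson.
\emph{Noncommutative Noetherian rings}.
American Mathematical Society, Providence, RI, revised edition, 2001.

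\bibitem[Sme13]{Sm13}
D.~Smertnig.
Sets of lengths in maximal orders in central simple algebras.
\emph{J. Algebra}, 390:1--43, 2013.

\bibitem[Sme19]{Sm19}
D.~Smertnig.
Factorizations in bounded hereditary Noetherian prime rings.
\emph{Proc. Edinb. Math. Soc. (2)}, 62:395--442, 2019.

\bibitem[Sme26]{Sm26}
D.~Smertnig.
Divide and transfer: Non-unique factorizations beyond commutativity.
Preprint, arXiv:2602.06222, 2026.

\bibitem[Tat68]{Tate}
J.~Tate.
Residues of differentials on curves.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 1:149--159, 1968.

\bibitem[Wil98]{Wilson}
G.~Wilson.
Collisions of Calogero--Moser particles and an adelic Grassmannian.
\emph{Invent. Math.}, 133:1--41, 1998.

\end{thebibliography}

\end{document}
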